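\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HT}{\widehat{H}}
\newcommand{\hT}{\widehat{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
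\DeclareMathOperator{\St}{St}

\begin{document}
\title{Regulator Constants and Cohomology Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every finite group $G$ and every Brauer relation, we express the regulator constant of a finitely generated $\Z[G]$-module through its cohomology, with no error term. The $p$-part is computed by cohomology operations of order at most $\lfloor p/2\rfloor$ on the sections of $G$, and this bound is optimal whenever $G$ contains $C_p\times C_p$. We also find all Brauer relations which satisfy Caputo's dihedral formula, and we give arithmetic applications.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite group $G$ and a Brauer relation $\Theta=\sum_{H\le G}n_HH$, that is, an element of the Burnside ring whose virtual permutation representation over $\Q$ vanishes. All $\Z[G]$-modules $M$ below are finitely generated, and a lattice is a module without $\Z$-torsion. The regulator constant of T. and V. Dokchitser \cite{DD10}, normalised as in \cite{Cap25,Cap26}, is the positive rational number
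\[
\RC_\Theta(M)=\prod_{H\le G}\Bigl(|M^H_{\rm tors}|^{-2}\det\bigl(\tfrac1{|H|}\langle\cdot,\cdot\rangle\bigm|M^H/M^H_{\rm tors}\bigr)\Bigr)^{n_H},
\]
where the pairing is $G$-invariant and non-degenerate on $M\otimes\Q$. For Tate cohomology we write $\hT^i(H,M)=|\HT^i(H,M)|$ and $\hT^i(\Theta,M)=\prod_H\hT^i(H,M)^{n_H}$.

It is known that $\RC_\Theta(M)=1$ if $M$ is cohomologically trivial (see \cite{Kan94,Cap25}), so one may ask for a formula for $\RC_\Theta(M)$ in terms of cohomology. For a lattice $M$, Caputo \cite[Corollary 2.6]{Cap26} found a positive integer $m$ and a finite module $V\cong V^\vee=\Hom(V,\Q/\Z)$ such that
\begin{equation}\label{eq:caputo}
\RC_\Theta(M)^{2m}=\RC_\Theta(V)^{-1}\bigl(\hT^0(\Theta,M)\hT^1(\Theta,M)\bigr)^{-2m}.
\end{equation}
Further factors appear when $M$ has torsion \cite[Theorem 2.7]{Cap26}. Since $V$ depends on $M$, this reduces one regulator constant to another. For the standard relation of a dihedral group of order twice an odd number, he removed the error term and obtained
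\begin{equation}\label{eq:dihedral}
\RC_\Theta(M)=\bigl(\hT^0(\Theta,M)\hT^1(\Theta,M)\bigr)^{-1}
\end{equation}
for all $M$ \cite[Theorem 3.3]{Cap26}. For unit groups this goes back to \cite{Bar12,CN20}.

We give formulas without error term for all $G$, $\Theta$ and $M$. In Section \ref{sec:exact} we show that $\Theta$ is the Euler characteristic of an exact sequence of permutation modules, once the integers prime to $|G|$ are inverted. This leads to a finite product
\begin{equation}\label{eq:introT}
\RC_\Theta(M)=\prod_{i\in\Z}\prod_{j\ge1}|T^{i,j}(M)|^{(-1)^{i+j}},
\end{equation}
where $T^{i,j}(M)$ is a functorial subquotient of a sum of groups $H^j(H,M)$, namely the image of a transgression (Theorem \ref{th:general}).

The exact sequence comes from an existence theorem. In Section \ref{sec:explicit} we therefore prove a second, explicit formula (Theorem \ref{th:explicit}). It involves the cohomology of $M^N$ over certain sections $H/N$ of $G$, each of which is a Frobenius group or a group $C_p\times C_p$. For instance, if $G=C_2\times C_2$ and $\Theta=1+2G-\sum_{|C|=2}C$, it reads
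\begin{equation}\label{eq:klein}
\RC_\Theta(M)=\frac{\hT^{-1}(G,M)\,\hT^2(G,M)}{\hT^0(G,M)\,\hT^1(G,M)\,\alpha_0(M)\,\beta_0(M)}.
\end{equation}
Here $\alpha_0(M)$ is the order of the cokernel of the corestriction $\bigoplus_C\HT^0(C,M)\to\HT^0(G,M)$, and $\beta_0(M)$ is the order of the kernel of the restriction $H^1(G,M)\to\bigoplus_CH^1(C,M)$.

Unlike \eqref{eq:dihedral}, these formulas use operations on cohomology. In Section \ref{sec:order} we determine how complicated the operations must be. Restriction, corestriction and cup products have order $1$, secondary operations have order $2$, and so on. We prove that the $p$-part of every regulator constant is determined by operations of order at most $\lfloor p/2\rfloor$, and that no smaller order suffices if $G$ contains $C_p\times C_p$ (Theorem \ref{th:order}).

In Section \ref{sec:dihedral} we decide when $V$ can simply be dropped from \eqref{eq:caputo} (Theorem \ref{th:class}). In particular, \eqref{eq:dihedral} holds for all $\Theta$ and $M$ exactly when $G\cong C_q\rtimes C_n$, with $q$ odd and prime to $n$ and a generator of $C_n$ acting by inversion. The last section treats rings of integers, units and elliptic curves.

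\section{Regulator constants and exact sequences}\label{sec:exact}
For a lattice $X$ put $X^*=\Hom(X,\Z)$ and $X_p=X\otimes\Z_p$. Let $A_p(G)$ be the Green ring of $\Z_p[G]$-lattices; it has the indecomposable lattices as a basis. Let $A(G)\subseteq\prod_pA_p(G)$ be the subring generated by the classes $[X]=([X_p])_p$ of $\Z[G]$-lattices. The differences $[X]-[Y]$ with $X\otimes\Q\cong Y\otimes\Q$ form an ideal $A_0(G)$, which contains $[\Theta]=\sum n_H[\Z[G/H]]$.

We will use the following theorems of Swan \cite{Swa60,Swa63}. Projective $\Z_p[G]$-lattices are determined by their characters; hence identities in $A_0(G)$ may be checked modulo projective lattices. The map $G_0(R[G])\to G_0(\Q[G])$ of Grothendieck groups has finite kernel for $R=\Z$, and is bijective for a semilocal localisation $R$ of $\Z$.

We also recall from \cite[Propositions 2.11 and 2.12]{Cap25} that $\RC_\Theta(\Ind_U^GW)=\RC_{\Res_U\Theta}(W)$ and that an exact sequence $0\to M'\to M\to M''\to0$ gives
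\begin{equation}\label{eq:ses}
\RC_\Theta(M)=\RC_\Theta(M')\RC_\Theta(M'')\prod_H\bigl|\Ker\bigl(H^1(H,M')\to H^1(H,M)\bigr)\bigr|^{2n_H}.
\end{equation}

We begin by extending regulator constants to $A_0(G)$, taking the description of Bartel and de Smit as a definition. Fix $M$ and set $F(X)=(X\otimes M)^G$. Write $q(f)=|\Coker f|/|\Ker f|$. For an injection of lattices $\phi:X\to Y$ with finite cokernel, put $r(\phi)=q(F\phi)/q(F\phi^*)$.

\begin{lemma}\label{lem:def}
The number $r(\phi)$ depends only on $M$ and $x=[X]-[Y]$; we denote it by $\RC_x(M)$. The map $x\mapsto\RC_x(M)$ is a homomorphism $A_0(G)\to\Q_{>0}^\times$, and
\[
\RC_{x^*}(M)=\RC_x(M),\qquad \RC_{[\Theta]}(M)=\RC_\Theta(M).
\]
If $x$ vanishes in $A_p(G)$, then $v_p(\RC_x(M))=0$.
\end{lemma}
\begin{proof}
The function $r$ is multiplicative in compositions and direct sums. An invariant pairing on $M\otimes\Q$ identifies $F(X^*)\otimes\Q$ with the dual of $F(X)\otimes\Q$. If $X=Y$, then $q(F\phi)$ and $q(F\phi^*)$ are therefore the absolute values of the determinants of two transposed maps, so $r(\phi)=1$. Composing with a fixed injection $Y\to X$ shows that, in general, $r(\phi)$ depends only on $X$ and $Y$.

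If $X_p\cong Y_p$, then by density we can choose $\phi$ with $\phi\otimes\Z_p$ bijective, so $v_p(r(\phi))=0$. It follows that $r(\phi)$ depends only on $x$. The first equality follows from $r(\phi^*)=r(\phi)^{-1}$. The second is \cite[Lemma 3.1]{BdS13}, in the form given in \cite[Proposition 2.2]{Cap26}.
\end{proof}

For an exact sequence of lattices $\E:0\to X\xrightarrow{\iota}Y\xrightarrow{\pi}Z\to0$, with dual $\E^*$, set
\[
[\E]=[Y]-[X]-[Z],\qquad\partial(\E,M)=|\Coker F\pi|=|\Coker\HT^0(G,\pi\otimes M)|.
\]
Thus $\partial(\E,M)$ is the order of the image of the connecting map $\HT^0(G,Z\otimes M)\to\HT^1(G,X\otimes M)$.

\begin{proposition}\label{prop:key}
We have $\RC_{[\E]}(M)=\partial(\E,M)\,\partial(\E^*,M)$.
\end{proposition}
\begin{proof}
Choose a $G$-map $\rho:Y\to X$ such that $\rho\iota$ is multiplication by some $n>0$, and take $\phi=(\rho,\pi):Y\to X\oplus Z$. Let $d$ be the common rank of $F(X)$ and $F(X^*)$.

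The map $F\phi$ is multiplication by $n$ on the subgroup $F(X)$. On the quotients it induces the inclusion $\Img F\pi\subseteq F(Z)$. By the snake lemma, $q(F\phi)=n^d\,\partial(\E,M)$.

The map $F\phi^*$ is the identity on the subgroup $F(Z^*)$. On the quotients it induces a map $F(X^*)\to\Img F\iota^*$ whose composite with the inclusion into $F(X^*)$ is multiplication by $n$. Hence $q(F\phi^*)=n^d/\partial(\E^*,M)$.
\end{proof}

Let $R$ be obtained from $\Z$ by inverting all integers prime to $|G|$.

\begin{proposition}\label{prop:exist}
There is a bounded exact complex $P^\bullet$ of $R[G]$-modules, with $P^i=R[B^i]$ for finite $G$-sets $B^i$, such that $\sum(-1)^iB^i=\Theta$ in the Burnside ring.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the bounded homotopy category of permutation $R[G]$-modules and $\mathcal A$ the subcategory of exact complexes. Since $R$ is regular, a theorem of Rouquier and Balmer--Gallauer \cite[Theorem 1.4]{BG23} says that the idempotent completion of $\mathcal K/\mathcal A$ is $D^b(R[G])$. The inclusion of a dense triangulated subcategory is injective on $K_0$ \cite[Corollary 2.3]{Tho97}. Together with Swan's theorem, this shows that
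\[
K_0(\mathcal K/\mathcal A)\to G_0(R[G])\to G_0(\Q[G])
\]
is injective. So the class of $\Theta$ in $K_0(\mathcal K)$ vanishes in $K_0(\mathcal K/\mathcal A)$. As $K_0(\mathcal A)\to K_0(\mathcal K)\to K_0(\mathcal K/\mathcal A)$ is exact, it is the class of an object $R[B^\bullet]$ of $\mathcal A$.

Now $K_0(\mathcal K)$ is the Grothendieck group of permutation modules for direct sums. Hence $\Theta-\sum(-1)^iB^i=B-B'$ for some $G$-sets with $R[B]\cong R[B']$. Add this isomorphism to the complex, in degrees $0$ and $1$.
\end{proof}

Fix such a complex and put $Q^\bullet=P^\bullet\oplus\Hom_R(P^\bullet,R)$. The complex $Q^\bullet\otimes M$ is exact, so the hypercohomology spectral sequence
\[
E_1^{i,j}=H^j(G,Q^i\otimes M)
\]
converges to zero. For $j\ge1$, Shapiro's lemma shows that $E_1^{i,j}$ is a finite sum of groups $H^j(H,M)$. We define $T^{i,j}(M)$ as the image of the transgression $d_{j+1}:E_{j+1}^{i,j}\to E_{j+1}^{i+j+1,0}$. It vanishes outside a finite set of indices independent of $M$.

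\begin{theorem}\label{th:general}
Let $\Theta$ be a Brauer relation of a finite group $G$. Then \eqref{eq:introT} holds for every $\Z[G]$-module $M$. Moreover, there are homomorphisms of lattices $f$ and $g$, independent of $M$, such that
\begin{equation}\label{eq:twomaps}
\RC_\Theta(M)=\frac{|\Coker\HT^0(G,f\otimes M)|}{|\Coker\HT^0(G,g\otimes M)|}.
\end{equation}
\end{theorem}
\begin{proof}
Cut $P^\bullet$ into exact sequences $0\to Z^i\to P^i\to Z^{i+1}\to0$. Each has the form $\E_i\otimes R$ for an exact sequence $\E_i$ of $\Z[G]$-lattices. The class of a lattice $X$ in $A(G)$ depends only on $X\otimes R$, because $X_p$ is projective for $p\nmid|G|$. Therefore $[\Theta]=\sum(-1)^i[\E_i]$, and Proposition \ref{prop:key} gives
\begin{equation}\label{eq:alt}
\RC_\Theta(M)=\prod_i\bigl(\partial(\E_i,M)\,\partial(\E_i^*,M)\bigr)^{(-1)^i}.
\end{equation}
We obtain \eqref{eq:twomaps} by taking for $f$ the direct sum of the surjections in $\E_i$ and $\E_i^*$ with $i$ even, and for $g$ the same sum with $i$ odd.

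The cokernels defining $\partial$ are killed by $|G|$, so tensoring with $R$ does not change them. Since $F$ is left exact on these sequences,
\[
\partial(\E_i,M)=|H^{i+1}(F(P^\bullet))|,\qquad\partial(\E_i^*,M)=|H^{1-i}(F(\Hom_R(P^\bullet,R)))|.
\]
Thus $\RC_\Theta(M)=\prod_n|E_2^{n,0}|^{(-1)^{n+1}}$. From the second page on, no differential leaves the row $j=0$, and $E_\infty=0$. Hence $|E_2^{n,0}|=\prod_{j\ge1}|T^{n-j-1,j}(M)|$, which proves \eqref{eq:introT}.
\end{proof}

\begin{remark}
Let $G\subset SO(3)$ be non-cyclic, so $G$ is any dihedral group, $A_4$, $S_4$ or $A_5$. The sphere has three non-free orbits, with stabilisers $U_1,U_2,U_3$. An equivariant triangulation gives an exact sequence $0\to\Z\to P^1\to P^2\to P^3\to\Z\to0$ with $P^1,P^2$ free and Euler characteristic $\Theta=1+2G-U_1-U_2-U_3$. Then \eqref{eq:alt} is exactly \eqref{eq:klein}, with $C$ running over the $U_i$.
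\end{remark}

\section{An explicit formula}\label{sec:explicit}
A group is $p$-hypo-elementary if it has the form $P\rtimes\langle s\rangle$, where $P$ is a $p$-group and $s$ has order prime to $p$. It is hypo-elementary if this holds for some $p$. The mark of $\Theta$ at $U\le G$ is $m_U(\Theta)=\sum n_H|(G/H)^U|$; it vanishes for cyclic $U$. By Conlon's theorem \cite{Con68}, $[\Theta]$ vanishes in $A_p(G)$ if $m_U(\Theta)=0$ for all $p$-hypo-elementary $U$.

We call a group $S$ \emph{basic} if it is of one of the following kinds, and we attach to it a classical Brauer relation $\Theta_S$.
\begin{itemize}
\item The Frobenius case: $S=E\rtimes C$, where $C$ is cyclic of order $e>1$ and $E$ is a faithful simple $\F_p[C]$-module. Here $\Theta_S=1+eS-E-eC$.
\item The bicyclic case: $S=C_p\times C_p$. Here $\Theta_S=1+pS-\sum_{|C|=p}C$.
\end{itemize}
We first reduce to these groups. Lifting relations from sections is a standard method (see \cite{BD15}); the version we need is simple because rational coefficients are allowed.

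Every non-cyclic hypo-elementary group $H=P\rtimes\langle s\rangle$ has a basic quotient. Indeed, if $s$ acts trivially on the Frattini quotient of $P$, then it centralises $P$, so $P$ is not cyclic and $H$ maps onto $C_p\times C_p$. Otherwise, by Maschke's theorem, the Frattini quotient has a simple quotient on which $s$ acts non-trivially.

Let $\mathcal H$ represent the conjugacy classes of non-cyclic hypo-elementary subgroups of $G$. For each $H\in\mathcal H$, choose a basic quotient $S_H=H/N_H$ and put $\Psi_H=\Ind_H^G\Inf_{S_H}^H\Theta_{S_H}$. The mark $m_U(\Psi_H)$ is non-zero for $U=H$, and it is zero unless $U$ is conjugate to a subgroup of $H$. Hence the system
\begin{equation}\label{eq:system}
\sum_{H\in\mathcal H}a_H\,m_U(\Psi_H)=m_U(\Theta)\qquad(U\in\mathcal H)
\end{equation}
is triangular and has a unique rational solution $(a_H)$.

\begin{lemma}\label{lem:reduce}
For every $M$ we have $\RC_\Theta(M)=\prod_{H\in\mathcal H}\RC_{\Theta_{S_H}}(M^{N_H})^{a_H}$.
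\end{lemma}
\begin{proof}
By Conlon's theorem, $[\Theta]=\sum a_H[\Psi_H]$ in $A_0(G)\otimes\Q$. Induction and inflation commute with duals, and $(\Ind\Inf X\otimes M)^G\cong(X\otimes M^{N_H})^{S_H}$ naturally in $X$. The claim follows from Lemma \ref{lem:def}.
\end{proof}

In the Frobenius case, the divergent alternating product of the orders of the cohomology groups can be summed by Abel's method.

\begin{proposition}\label{prop:frob}
In the Frobenius case, every $\Z[S]$-module $W$ satisfies
\begin{equation}\label{eq:frob}
\RC_{\Theta_S}(W)=\lim_{x\to-1^+}\ \prod_{i\ge1}\hT^i(\Theta_S,W)^{2x^i}.
\end{equation}
\end{proposition}
\begin{proof}
Note that $p\nmid e$ and that no element $t\ne1$ of $C$ fixes a non-zero element of $E$. Let $U\le S$ be $\ell$-hypo-elementary, with $\ell\ne p$. Its Sylow $\ell$-subgroup centralises $U\cap E$, so one of these two groups is trivial and $U$ is cyclic. Thus $[\Theta_S]$ vanishes in $A_\ell(S)$. By Lemma \ref{lem:def} and Shapiro's lemma, $\RC_{\Theta_S}(W)$ and all the $\hT^i(\Theta_S,W)$ are powers of $p$.

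For a finite $\Z_p[C]$-module $K$, let $b_K$ be the sum of the Brauer characters of its composition factors, and put
\[
\delta(K)=e\,v_p|K^C|-v_p|K|=\sum_{t\in C,\ t\ne1}b_K(t).
\]
This is additive in exact sequences. For $i\geq1$ the $p$-part of $H^i(S,W)$ is $H^i(E,W)^C$, so $v_p\hT^i(\Theta_S,W)=\delta(H^i(E,W))$.

Let $K=\bigoplus_{i\ge1}K^i$ be a graded $C$-stable $H^*(E,\Z)$-submodule of $H^*(E,W)$. We claim that $D_K(x)=\sum_{i\ge1}\delta(K^i)x^i$ is a rational function whose poles are roots of unity other than $\pm1$. By \cite{Eve61}, $H^*(E,W)$ is finitely generated over $H^*(E,\Z)$, which is finite over the subring generated by $H^2(E,\Z)=E^\vee$. So the finitely many non-zero quotients $p^aK/p^{a+1}K$ are finitely generated over the polynomial ring $\mathrm{Sym}_{\F_p}(E^\vee)$. Their Koszul complexes are $C$-equivariant and have finite-dimensional homology. Taking Brauer characters, as in Molien's formula, we find that
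\[
\prod_\lambda(1-\lambda x^2)\cdot\sum_{i\ge1}b_{K^i}(t)x^i
\]
is a polynomial, where $\lambda$ runs over the lifted eigenvalues of $t$ on $E^\vee$. For $t\ne1$ no $\lambda$ equals $1$, and the claim follows.

Write $D_W$ for the series attached to $\bigoplus_{i\ge1}H^i(E,W)$. We must show that
\[
\gamma(W)=v_p\RC_{\Theta_S}(W)-2D_W(-1)
\]
is zero. Given an exact sequence $0\to W'\to W\to W''\to0$, let $K^i$ be the kernel of $H^i(E,W')\to H^i(E,W)$. The long exact sequence gives
\[
D_{W'}(x)-D_W(x)+D_{W''}(x)=(1+x^{-1})D_K(x)-\delta(K^1).
\]
By the claim, the right-hand side equals $-\delta(K^1)$ at $x=-1$. The last product in \eqref{eq:ses} has valuation $2\delta(K^1)$, so $\gamma(W)=\gamma(W')+\gamma(W'')$.

By Swan's theorem, $\gamma$ factors through $G_0(\Q[S])$. By Artin's induction theorem it now suffices to treat $W=\Z[S/U]$ with $U$ cyclic. In that case $\Res_U\Theta_S=0$, so $\RC_{\Theta_S}(W)=1$ and, by the formulas of Mackey and Shapiro, $\hT^i(\Theta_S,W)=1$ for all $i$.
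\end{proof}

For the bicyclic case we use the stable category $\St(S)$, the quotient of $D^b(\Z[S])$ by the perfect complexes. By \cite[Theorem 4.4.1]{Buc21}, it is equivalent to the category of lattices modulo maps which factor through projectives. We represent its objects by lattices, which are unique up to projective summands. Every triangle comes from an exact sequence of lattices, and $\HT^i(S,X\otimes W)=\Hom_{\St(S)}(X^*,W[i])$. If $\E$ gives the triangle $X\to Y\to Z\xrightarrow{\kappa}X[1]$, then Proposition \ref{prop:key} becomes
\begin{equation}\label{eq:triangle}
\RC_{[\E]}(W)=|\Img\HT^0(S,\kappa\otimes W)|\cdot|\Img\HT^1(S,\kappa^*\otimes W)|.
\end{equation}

Our triangles come from a projective space, in the spirit of Symonds' approach to Brauer induction \cite{Sym91}. Let $\zeta$ be a primitive $p$-th root of unity. Let $S=C_p\times C_p$ act on $\mathbb P^{p-1}(\mathbb C)$ through $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$ and the cyclic permutation of the coordinates. If $\tilde g$ is a matrix representing $g\ne1$, then a matrix representing another element of $S$ conjugates $\tilde g$ to $\zeta\tilde g$. So $g$ has exactly $p$ fixed points, and they form one orbit. The non-free orbits are therefore the $S/C$ with $|C|=p$, each occurring once.

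It follows that the chain complex of an equivariant triangulation is isomorphic in $\St(S)$ to $\bigoplus_{|C|=p}\Z[S/C]$. Its homology is $\Z$ in the degrees $0,2,\dots,2p-2$, with trivial action because $PGL_p(\mathbb C)$ is connected. Let $L_j$ be its canonical truncation in homological degrees $\ge2j$. We obtain triangles
\begin{equation}\label{eq:tower}
L_{j+1}\to L_j\xrightarrow{\ \pi_j\ }\Z[2j]\xrightarrow{\ \kappa_j\ }L_{j+1}[1]\quad(0\le j<p),\qquad L_0\cong\bigoplus_{|C|=p}\Z[S/C],\quad L_p=0,
\end{equation}
where $\Z[n]$ denotes the $n$-th shift of $\Z$. Let $\alpha_j(W)$ and $\beta_j(W)$ be the orders of the images of the maps
\[
\HT^{2j}(S,W)\to\HT^1(S,L_{j+1}\otimes W),\qquad\HT^0(S,L_{j+1}^*\otimes W)\to\HT^{1-2j}(S,W)
\]
induced by $\kappa_j$ and $\kappa_j^*$. Since $\pi_0$ is the augmentation, $\alpha_0$ and $\beta_0$ have the description given after \eqref{eq:klein}.

\begin{proposition}\label{prop:bicyclic}
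In the bicyclic case, every $\Z[S]$-module $W$ satisfies
\begin{equation}\label{eq:bicyclic}
\RC_{\Theta_S}(W)=\prod_{j=1}^{p-1}\left(\frac{\hT^{2j}(S,W)\,\hT^{1-2j}(S,W)}{\hT^{2j-1}(S,W)\,\hT^{2-2j}(S,W)}\right)^{p-j}\ \prod_{j=0}^{p-2}\frac1{\alpha_j(W)\beta_j(W)}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\E_j$ and $\mathcal F_i$ be exact sequences of lattices giving the triangles \eqref{eq:tower} and $\Z[i-1]\to0\to\Z[i]\to\Z[i]$, respectively. Modulo projectives we have
\[
[\Theta_S]\equiv p[\Z]-[L_0],\qquad[L_0]\equiv\sum_{j=0}^{p-1}\bigl([\Z[2j]]+[\E_j]\bigr),\qquad[\Z]-[\Z[2j]]\equiv\sum_{i=1}^{2j}(-1)^i[\mathcal F_i].
\]
Therefore, in $A_0(S)$,
\[
[\Theta_S]=\sum_{j=1}^{p-1}\sum_{i=1}^{2j}(-1)^i[\mathcal F_i]-\sum_{j=0}^{p-1}[\E_j].
\]
By \eqref{eq:triangle}, $\RC_{[\mathcal F_i]}(W)=\hT^i(S,W)\hT^{1-i}(S,W)$ and $\RC_{[\E_j]}(W)=\alpha_j(W)\beta_j(W)$. The latter is $1$ for $j=p-1$. Collecting terms gives the formula.
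\end{proof}

Lemma \ref{lem:reduce} and the two propositions now give the explicit formula.

\begin{theorem}\label{th:explicit}
For a basic group $S$, let $\varepsilon(S,W)$ be the right-hand side of \eqref{eq:frob} or \eqref{eq:bicyclic}, according to the case. Let $\Theta$ be a Brauer relation of a finite group $G$, and let $(a_H)$ be the solution of \eqref{eq:system}. Then, for every $\Z[G]$-module $M$,
\[
\RC_\Theta(M)=\prod_{H\in\mathcal H}\varepsilon(H/N_H,M^{N_H})^{a_H}.
\]
\end{theorem}

\section{The order of the operations}\label{sec:order}
For a finite group $S$, let $\PP_1\subseteq\St(S)$ consist of the finite direct sums of shifts of permutation lattices. Let $\PP_{w+1}$ consist of the objects $X$ which lie in a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\PP_w$ and $X''\in\PP_1$. By the octahedral axiom, if two terms of a triangle lie in $\PP_w$ and $\PP_{w'}$, then the third lies in $\PP_{w+w'}$. These classes are stable under shifts, duals and restriction to subgroups.

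\begin{definition}
An operation of order at most $r$ is a morphism $f:X\to Y$ of $\St(S)$ with $X\in\PP_w$, $Y\in\PP_{w'}$, $w,w'\ge1$ and $w+w'\le r+1$. Two $\Z[G]$-modules agree to order $r$ at $p$ if, for every section $S=H/N$ of $G$, the $p$-parts of the groups
\[
\HT^i(S,M^N)\quad(i\in\Z),\qquad\Img\HT^0(S,f\otimes M^N)\quad(f\text{ of order at most }r)
\]
are isomorphic for the two choices of $M$.
\end{definition}

Agreement to order $0$ concerns the cohomology groups alone. By Mackey's formula, the operations of order $1$ are the matrices built from restriction, conjugation, corestriction and cup products with classes in $\HT^*(U,\Z)$ for $U\le S$. Each further cone allows one more stage of higher operations, as in the construction of Massey products.

\begin{theorem}\label{th:order}
Let $\Theta$ be a Brauer relation of a finite group $G$ and let $p$ be a prime.
\begin{enumerate}
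\item If $M$ and $M'$ agree to order $\lfloor p/2\rfloor$ at $p$, then $v_p\RC_\Theta(M)=v_p\RC_\Theta(M')$. Order $0$ suffices if the Sylow $p$-subgroups of $G$ are cyclic.
\item Suppose that $G$ has a subgroup $E\cong C_p\times C_p$ and that $m_E(\Theta)\ne0$, as happens for $\Theta=\Ind_E^G\Theta_E$. Then there are $M$ and $M'$ which agree to order $\lfloor p/2\rfloor-1$ at $p$ and satisfy $v_p\RC_\Theta(M)\ne v_p\RC_\Theta(M')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $a=\lfloor p/2\rfloor$. For (1), Theorem \ref{th:explicit} leaves only the numbers $\alpha_j,\beta_j$ of the sections $C_p\times C_p$ to be considered. There are no such sections if the Sylow $p$-subgroups are cyclic. Reading \eqref{eq:tower} from either end, we see that $L_j$ lies in both $\PP_{j+1}$ and $\PP_{p-j}$. If $a\le j\le p-2$, then $\kappa_j$ and $\kappa_j^*$ have order at most $p-1-j\le a$. If $j<a$, then $\pi_j$ and $\pi_j^*$ have order at most $j+1\le a$, and exactness gives
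\[
\alpha_j(W)=\frac{\hT^{2j}(S,W)}{|\Img\HT^0(S,\pi_j\otimes W)|},\qquad\beta_j(W)=\frac{\hT^{1-2j}(S,W)}{|\Img\HT^1(S,\pi_j^*\otimes W)|}.
\]
This proves (1).

For (2) it suffices to treat $G=E$ and $\Theta=\Theta_E$. Indeed, comparing marks gives $\Res_E\Theta=\frac1pm_E(\Theta)\Theta_E$, so $\RC_\Theta(\Ind_E^GV)=\RC_{\Theta_E}(V)^{m_E(\Theta)/p}$. Moreover, the formulas of Mackey and Shapiro give, naturally in $X$,
\begin{equation}\label{eq:mackey}
\HT^0\bigl(H/N,X\otimes(\Ind_E^GV)^N\bigr)\cong\bigoplus_{g\in H\backslash G/E}\HT^0\bigl((H\cap{}^gE)/(N\cap{}^gE),X\otimes({}^gV)^{N\cap{}^gE}\bigr).
\end{equation}
Hence induction preserves agreement to any order.

\emph{The case of odd $p$.} We use a shifted cyclic subgroup in the sense of Dade and Carlson. Write $E=\langle g_1,g_2\rangle$, let $k=\F_{p^2}$, choose $\xi\in k\smallsetminus\F_p$, and put
\[
u=(g_1-1)+\xi(g_2-1),\qquad\Lambda=k[u]\subset k[E],\qquad J_b=\Lambda/u^b\Lambda.
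\]
For every $g\ne1$ in $E$, the elements $u$ and $g-1$ generate the radical of $k[E]$. So $k[E]$ is the truncated polynomial ring on them, with $u^p=(g-1)^p=0$. In particular, $k[E/U]$ is $\Lambda$-free for $U\ne E$.

For $0<b<p$ let $V_b=\Hom_k(k[E]/u^bk[E],k)$. The dimension of $V_b^U$ over $k$ is $pb$, $b$ or $1$ when $|U|=1$, $p$ or $p^2$. Hence
\[
\RC_{\Theta_E}(V_b)=p^{-4(p-b)}.
\]
We show that $V_a$ and $V_{a+1}$ agree to order $a-1$.

Consider first the sections of order $p$. An object of $\St(C_p)$ is determined by its Tate cohomology. Indeed, bases of $\HT^0$ and $\HT^1$ give a map to it from a sum of shifts of $\Z$, and the cone is cohomologically trivial by periodicity. If $|U|=p$, then $V_b$ is free over $k[U]$, while $V_b^U$ is an indecomposable non-free $k[E/U]$-module, with cohomology $k$ in each degree. So the objects of $\St(U)$ and $\St(E/U)$ which occur do not depend on $b$.

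It remains to consider $E$ itself. For a lattice $X$, put $X_k=X\otimes k$. With $\underline{\Hom}$ denoting maps modulo those factoring through projectives, adjunction gives
\[
\HT^0(E,X\otimes V_b)=\underline{\Hom}_{k[E]}(k[E]\otimes_\Lambda J_b,X_k)=\underline{\Hom}_\Lambda(J_b,X_k)=F_b(X_k),
\]
where $F_b=\Ker u^b/\Img u^{p-b}$. Call a Jordan block $J_b$ small if $b\le a$ and large otherwise. Since $p=2a+1$, the identity induces a natural map $F_a\to F_{a+1}$, and it is bijective on small blocks. Multiplication by $u$ induces a natural map $F_{a+1}\to F_a$, and it is bijective on large blocks. Thus $F_a(X_k)\cong F_{a+1}(X_k)$ for all $X$, in particular for the shifts of $\Z$.

If $X\in\PP_w$, then $u^w$ is zero on $X_k$ in the stable category of $\Lambda$. This holds for $w=1$, since $k[E/U]$ is free or trivial. For a triangle defining $X\in\PP_{w+1}$, the endomorphism $u$ of $X_k$ factors stably through $X'_k$, so the assertion follows by induction. As $\underline{\Hom}_\Lambda(J_b,J_b)=J_{\min(b,p-b)}$, the blocks of $X_k$ have size at most $w$ or at least $p-w$.

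Now let $f:X\to Y$ have order at most $a-1$, and decompose $X_k$ and $Y_k$ into blocks. By the last paragraph, a component of $f$ between a small block $J_b$ and a large block $J_{p-c}$ satisfies $b+c\le a$. A map $J_b\to J_{p-c}$ then has image in $u^{p-c-b}J_{p-c}\subseteq u^{a+1}J_{p-c}$. A map $J_{p-c}\to J_b$ kills $\Ker u^{a+1}=u^{a-c}J_{p-c}$. In both cases the component induces zero on $F_a$ and on $F_{a+1}$. So $F_a(f)$ and $F_{a+1}(f)$ are the direct sums of their small and large parts, and the two natural maps identify these parts. Their images are therefore isomorphic.

\emph{The case $p=2$.} Let $E=(\Z/8)^\times$ act on $\mu=\Z/8$, and let $\chi$ be the sign character with kernel $C=\{\pm1\}$. For $W=\mu$, $\F_2$ or $\Z(\chi)$, let $\Omega W$ be the kernel of the map $\Z[E]\to W$ sending $1$ to $1$. Put
\[
V=\mu\oplus\Omega\F_2,\qquad V'=\Omega\mu\oplus\Z(\chi)\oplus\Omega\Z(\chi).
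\]
The module $\mu$ is cohomologically trivial over $U=\langle3\rangle$ and $U=\langle5\rangle$. For these $U$ we thus have $\HT^i(E,\mu)\cong\HT^i(E/U,\mu^U)\cong\Z/2$ for all $i$, and the same holds for $\Omega\mu$. Over $C$, both modules have cohomology $\Z/2$ in every degree.

The cohomology of $\Z(\chi)$ over any subgroup is killed by $2$; over $E$ this is because a central element acts as $-1$. The sequence $0\to\Z(\chi)\to\Z(\chi)\to\F_2\to0$ then shows that $\Omega\F_2$ and $\Z(\chi)\oplus\Omega\Z(\chi)$ have isomorphic cohomology over all subgroups. For $U=\langle3\rangle$ or $\langle5\rangle$, the $U$-invariants of both modules are $\Z[E/U]$. Finally,
\[
V^C\cong\F_2\oplus\Z[E/C],\qquad V'^C\cong\Z[E/C]\oplus\Z(\chi)\oplus\Z
\]
both have cohomology $\Z/2$ over $E/C$ in every degree. So $V$ and $V'$ agree to order $0$.

From the definition, $\RC_{\Theta_E}(\mu)=1/4$ and $\RC_{\Theta_E}(\F_2)=1$. By \eqref{eq:ses},
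\[
\RC_{\Theta_E}(W)\RC_{\Theta_E}(\Omega W)=\hT^0(\Theta_E,W)^{-2},
\]
which equals $1/4$, $4$, $4$ for $W=\mu$, $\F_2$, $\Z(\chi)$. Hence $\RC_{\Theta_E}(V)=1$ and $\RC_{\Theta_E}(V')=4$.
\end{proof}

\begin{remark}
The theorem gives the least order which works for all relations of $G$, except when $p=2$ and the Sylow $2$-subgroups are generalised quaternion. There it is $0$ or $1$, and we do not decide which.

For odd $p$, the proof and \eqref{eq:mackey} also give $\HT^i(H,X\otimes M)\cong\HT^i(H,X\otimes M')$ for \emph{all} $i$, $H$ and lattices $X$. So the cokernels in \eqref{eq:twomaps} cannot in general be replaced by cohomology groups with twisted coefficients.
\end{remark}

\section{The range of the dihedral formula}\label{sec:dihedral}
We first identify the elements of $A_0(G)$ which regulator constants do not see. The counting argument is due to Lov\'asz \cite{Lov67}.

\begin{lemma}\label{lem:kernel}
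Let $x\in A_0(G)$. Then $\RC_x(M)=1$ for all $M$ if and only if $x+x^*=0$.
\end{lemma}
\begin{proof}
Sufficiency follows from $\RC_x(M)^2=\RC_{x+x^*}(M)$. Conversely, write $x=[X]-[Y]$ and put $X'=X\oplus X^*$, $Y'=Y\oplus Y^*$. For finite $M$ we have
\[
\RC_x(M)=|\Hom_G(Y',M)|/|\Hom_G(X',M)|.
\]
If this is always $1$, induction on $|M|$ shows that $X'$ and $Y'$ have equally many surjections onto each finite $M$. So $X'/p^n$ and $Y'/p^n$ map onto each other and are isomorphic. Passing to the limit over the finite sets of isomorphisms gives $X'_p\cong Y'_p$.
\end{proof}

We say that a $p$-hypo-elementary group $P\rtimes\langle s\rangle$ has \emph{dihedral type} if $p$ is odd, $P$ is cyclic and non-trivial, and $s$ acts on $P$ by inversion.

\begin{theorem}\label{th:class}
For a Brauer relation $\Theta$ of a finite group $G$, the following are equivalent.
\begin{enumerate}
\item Formula \eqref{eq:dihedral} holds for all $\Z[G]$-modules.
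\item $\RC_\Theta(V)=1$ for all finite $\Z[G]$-modules $V\cong V^\vee$.
\item Formula \eqref{eq:dihedral} holds for all $\Z[G]$-lattices.
\item Every hypo-elementary subgroup $H$ with $m_H(\Theta)\ne0$ has dihedral type.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\theta=[\Theta]$ and let $I$ be the augmentation ideal. Tensoring $0\to I\to\Z[G]\to\Z\to0$ with $\Z[G/H]$ gives a sequence $\E_H$ with free middle term, so $\RC_{[\E_H]}(M)=\hT^0(H,M)\hT^1(H,M)$. As $\sum n_H[\E_H]=-\theta-\theta[I]$, we obtain
\[
\RC_\Theta(M)\,\hT^0(\Theta,M)\,\hT^1(\Theta,M)=\RC_{\theta[I]}(M)^{-1}.
\]
By Lemma \ref{lem:kernel}, (1) is equivalent to $\theta[I]+\theta[I^*]=0$. Modulo projectives, tensoring with $I$ is the syzygy operator $\Omega$, and tensoring with $I^*$ is its inverse. So (1) is also equivalent to
\begin{equation}\label{eq:star}
\theta+\Omega^2\theta\equiv0\quad\text{in $A_p(G)$ modulo projectives, for every $p$.}
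\end{equation}

(1)$\Rightarrow$(2). Applying $X\mapsto\hT^0(G,X\otimes V)$ to $\theta[I]+\theta[I^*]=0$ gives $\hT^{-1}(\Theta,V)\hT^1(\Theta,V)=1$. By duality, $\hT^{-1}(\Theta,V)=\hT^0(\Theta,V^\vee)=\hT^0(\Theta,V)$. Now use \eqref{eq:dihedral} for $V$.

(2)$\Rightarrow$(3) follows from \eqref{eq:caputo}.

(3)$\Rightarrow$(1). Every module is isomorphic to a lattice in $\St(G)$. By \eqref{eq:twomaps}, both sides of \eqref{eq:dihedral} are invariant under such isomorphisms.

\eqref{eq:star}$\Rightarrow$(4). Let $H=P\rtimes\langle s\rangle$ be $p$-hypo-elementary. We may assume $P\ne1$. Let $\OO$ be the unramified extension of $\Z_p$ generated by the values of the characters $\lambda$ of $H/P$. Define an additive function $\tau$ on $\OO[H]$-lattices by $\tau(\OO(\lambda))=\lambda(s)$, and by $\tau=0$ on all other indecomposables. It vanishes on projectives.

If $P\not\le U$, then $\OO[H/U]$ has no summand $\OO(\lambda)$, because $|P|/p$ kills $\HT^0(P,\OO[H/U])$. If $P\le U$, orthogonality of characters shows that $\tau(\OO[H/U])$ is $1$ for $U=H$ and $0$ otherwise. After restricting to $H$ and extending scalars, we therefore have $\tau(\theta)=m_H(\Theta)$.

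Suppose $P$ is not cyclic. If $X$ is a permutation lattice, then $\HT^0(P,\Omega^2X)=\HT^{-2}(P,X)$ is a sum of groups $U^{\rm ab}\otimes\OO$ with $U\le P$. It is killed by $|P|/p$, so $\Omega^2X$ has no summand $\OO(\lambda)$. Thus $\tau(\Omega^2\theta)=0$, and \eqref{eq:star} gives $m_H(\Theta)=0$.

Suppose $P$ is cyclic, and let $\omega$ be the Teichm\"uller lift of the character by which $H/P$ acts on $P/P^p$. The projective cover of $\Z_p$ is $\Z_p[H/\langle s\rangle]=\Z_p[P]$, and its augmentation ideal has head $P/P^p$. This gives an exact sequence
\begin{equation}\label{eq:period}
0\to\Z_p(\omega)\to\Z_p[P](\omega)\to\Z_p[P]\to\Z_p\to0.
\end{equation}
So, modulo projectives, $\Omega^2$ is the twist by $\omega$, and \eqref{eq:star} gives $(1+\omega(s))m_H(\Theta)=0$. Finally, $\omega(s)=-1$ means that $H$ has dihedral type.

(4)$\Rightarrow$\eqref{eq:star}. For $H=P\rtimes\langle s\rangle$ of dihedral type, the standard relation of the dihedral group $H/\langle s^2\rangle$ inflates to
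\[
\Phi_H=\langle s^2\rangle+2H-P\langle s^2\rangle-2\langle s\rangle.
\]
The subgroups of $H$ are cyclic or of dihedral type. Solving a triangular system as in \eqref{eq:system}, and using (4), we find a rational combination of the $\Ind_H^G\Phi_H$ with the same marks as $\Theta$ at all hypo-elementary subgroups. By Conlon's theorem, and since induction commutes with $\Omega$, it suffices to check \eqref{eq:star} for $\Phi_H$.

Let $p$ be the prime dividing $|P|$. For $\ell\ne p$ the $\ell$-hypo-elementary subgroups of $H$ are cyclic, so $[\Phi_H]=0$ in $A_\ell(H)$. In $A_p(H)$ we have $[\Phi_H]\equiv[\Z_p]-[\Z_p(\omega)]$ modulo projectives, with $\omega^2=1$. By \eqref{eq:period}, $\Omega^2$ changes the sign of this element.
\end{proof}

\begin{corollary}
Formula \eqref{eq:dihedral} holds for all $\Theta$ and $M$ if and only if $G\cong C_q\rtimes\langle s\rangle$, where $q$ is odd and prime to the order of $s$, and $s$ acts by inversion.
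\end{corollary}
\begin{proof}
Since $m_H(\Psi_H)\ne0$, the formula always holds exactly when all non-cyclic hypo-elementary subgroups have dihedral type. In that case all Sylow subgroups are cyclic. By the H\"older--Burnside--Zassenhaus theorem, $G=C_q\rtimes\langle s\rangle$, where $C_q=[G,G]$ has odd order prime to that of $s$. The element $s$ acts non-trivially on each non-trivial Sylow subgroup of $C_q$, so it inverts each of them.

Conversely, a non-cyclic subgroup of such a group is $C_d\rtimes\langle t\rangle$, with $1<d\mid q$ and $t$ of order prime to $q$ acting by inversion. Its commutator subgroup is $C_d$. If it is hypo-elementary, then $d$ is a prime power, so it has dihedral type.
\end{proof}

\section{Arithmetic applications}
Let $L/k$ be a Galois extension of number fields with group $G$. The applications in \cite[Section 4]{Cap26} require $G$ to be dihedral of order twice an odd number, and we can now drop this assumption. Write $\chi_\Theta(M)$ for the cohomological product in \eqref{eq:introT}, or equivalently for that in Theorem \ref{th:explicit}. The second product involves only the Galois subextensions $L^{N_H}/L^H$.

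\subsection{Rings of integers}
We have $\RC_\Theta(\OO_L)=1$, by the conductor-discriminant formula applied to the trace form. Hence $\chi_\Theta(\OO_L)=1$. Yokoi conjectured that $\hT^i(G,\OO_L)$ is independent of $i$, and Lee and Madan gave a dihedral counterexample (see \cite[Remark 4.2]{Cap26}). Our formula shows that the conjecture fails systematically for bicyclic extensions.

\begin{corollary}
Suppose that $G\cong C_p\times C_p$ and that a prime $\mathfrak p\mid p$ of $k$ is totally ramified in $L$. Then the orders $\hT^i(G,\OO_L)$, for $3-2p\le i\le2p-2$, are not all equal.
\end{corollary}
\begin{proof}
Otherwise \eqref{eq:bicyclic} gives $\alpha_0(\OO_L)=1$, that is, $\OO_k=\sum_K\mathrm{Tr}_{K/k}\OO_K$, where $K/k$ runs over the subextensions of degree $p$. But each $K/k$ is totally and wildly ramified at $\mathfrak p$, so all these traces lie in $\mathfrak p$.
\end{proof}

\subsection{Units}
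Let $\Sigma$ be a finite $G$-stable set of places of $L$ containing the archimedean ones, and let $\mathcal U$ be the group of $\Sigma$-units. Let $h_H$ be the $\Sigma$-class number of $L^H$, and let $d_H$ be the product of the local degrees in $L/L^H$ of the places of $L^H$ below $\Sigma$.

\begin{corollary}
For every $G$ and $\Theta$,
\[
\prod_{H\le G}\bigl(h_H^2\,|H|/d_H\bigr)^{n_H}=\chi_\Theta(\mathcal U)^{-1}.
\]
\end{corollary}
\begin{proof}
Our normalisation absorbs the numbers of roots of unity into $\RC_\Theta(\mathcal U)$. Brauer's class number relation (see \cite[(2.1)]{BdS13} and \cite{Cap25}) then reads
\[
\RC_\Theta(\mathcal U)\,\RC_\Theta(\Z[\Sigma])\,\RC_\Theta(\Z)^{-1}=\prod_Hh_H^{-2n_H}.
\]
The standard pairings give $\RC_\Theta(\Z)=\prod|H|^{-n_H}$ and $\RC_\Theta(\Z[\Sigma])=\prod d_H^{-n_H}$.
\end{proof}

\subsection{Elliptic curves}
Let $A/k$ be an elliptic curve, and assume that its Tate--Shafarevich group over each $L^H$ has finite order $s_H$. Let $c_H$ be the product of its Tamagawa numbers over $L^H$, normalised as in \cite{DD10}. The compatibility of the Birch--Swinnerton-Dyer quotients with Brauer relations (see \cite[(2.5) and (2.6)]{BdS13}), with the torsion again absorbed into the regulator constant, says that $\prod(c_Hs_H)^{n_H}=\RC_\Theta(A(L))^{-1}$. Hence, for every $G$ and $\Theta$,
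\[
\prod_{H\le G}(c_Hs_H)^{n_H}=\chi_\Theta(A(L))^{-1}.
\]

\end{document}
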